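\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Dfb}{\mathsf{D}^{\mathrm f}_{\mathrm b}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\renewcommand{\H}{\mathrm H}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\wh}{\widehat}
\newcommand{\xra}{\xrightarrow}
\newcommand{\cidim}{\operatorname{CI-dim}}
\newcommand{\ciid}{\operatorname{CI-id}}
\newcommand{\ciuid}{\operatorname{CI^*-id}}
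\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\qpd}{qpd}
\DeclareMathOperator{\qpl}{qpl}
\DeclareMathOperator{\qid}{qid}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\injcx}{injcx}
\DeclareMathOperator{\hsup}{hsup}
\DeclareMathOperator{\hinf}{hinf}

\begin{document}
\title{Short quasi-projective resolutions and the failure of flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey, Ferraro, and Gheibi proved that finite complete intersection dimension implies finite quasi-projective dimension. We sharpen their theorem to an optimal bound: over a local ring, a module of complete intersection dimension $g$ and complexity $c$ has a quasi-projective resolution of length $g+c$. A version of this bound holds over every commutative Noetherian ring, and so does its injective analogue, with no dualizing complex. We then disprove the flat descent statement, proposed as a question by Gheibi, Jorgensen, and Takahashi, of which the finiteness theorem would be a special case. Over any field there is a local ring essentially of finite type with a cyclic module whose quasi-projective and quasi-injective dimensions are infinite but become finite upon completion. Finally, we show that flat descent of quasi-projective dimension does hold over excellent henselian rings with perfect residue field.
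\end{abstract}

\maketitle

\section{Introduction}

Many modules over singular rings behave much like modules of finite projective dimension, and several invariants have been devised to explain why. The complete intersection dimension of Avramov, Gasharov, and Peeva \cite{AGP} is finite when, after a flat local extension, the module has finite projective dimension over a deformation of the ring. The \emph{quasi-projective dimension} of Gheibi, Jorgensen, and Takahashi \cite{GJT} is finite when some nonexact bounded complex of projective modules has only direct sums of copies of the module as its homology.

The two notions meet in the following example. Let $R$ be the quotient of a ring $Q$ by a regular sequence of length $c$, and let $M$ be an $R$-module with $\pd_QM<\infty$. Then $R\lotimes_QM$ has finite projective dimension over $R$, and its $i$th homology is $M^{\binom ci}$. Motivated by this, \cite[Question~3.9]{GJT} asks whether finiteness of quasi-projective dimension descends along flat local homomorphisms, and in particular whether
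\[
\cidim_RM<\infty\quad\Longrightarrow\quad\qpd_RM<\infty .
\]
Dey, Ferraro, and Gheibi \cite[Corollary~3.5]{DFG} recently proved this implication for finitely generated modules, and recorded that the descent question is open even for $R\to\wh R$ \cite[Remark~3.7]{DFG}. Their resolutions are long, since each step of the construction more than doubles the amplitude. For quotients of regular local rings with infinite residue field by regular sequences, Matsui \cite[Theorem~1.2]{Mat} showed that the shortest length $\qpl_RM$ of a quasi-projective resolution exceeds $\qpd_RM$ by at most the complexity $\cx_RM$. He asked whether the difference equals $\cx_RM$ whenever $\cidim_RM$ is finite.

Our first main result says that a resolution of the shape found in the example exists without any deformation of $R$. If $M\ne0$ is a finitely generated module over a commutative Noetherian ring and $g=\cidim_RM$ is finite, then there is a perfect complex
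\[
P=(0\to P_{g+c}\to\cdots\to P_0\to0)
\quad\text{with}\quad
\H_i(P)\cong M^{m\binom ci}
\quad\text{and}\quad
c\le\cx_RM+\dim\Max R .
\]
Here $m\ge1$, and $m=1$ if the residue fields are infinite. Over a local ring this gives
\[
\qpl_RM\le\cidim_RM+\cx_RM .
\]
The bound is attained by the residue field of every complete intersection. We also show that it can be strict, so for modules one inequality in Matsui's question is true and the other is false.

Like \cite{DFG}, we follow Bergh \cite{Be} in lowering complexity by successive cones. The new point is that the cohomology operators of a quasi-deformation lie in the extension of a submodule of $\Ext^2_R(X,X)$ whose elements have cones with split homology. This lets us work in degree two at every step.

The same construction applies to the \emph{quasi-injective dimension} of Gheibi \cite{Gh}. Over any commutative Noetherian ring it yields
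\[
\ciid_RM<\infty\quad\Longrightarrow\quad\qid_RM=\ciid_RM .
\]
This removes the dualizing complex from \cite[Corollaries~4.2 and~4.3]{DFG} and answers the first part of \cite[Question~4.4]{DFG}.

Our second main result settles the descent question, in the negative. Over any field we construct a local ring $B$, essentially of finite type, and a cyclic module $M$ of dimension one with
\[
\qpd_BM=\qid_BM=\infty,\qquad \qpd_{\wh B}\wh M<\infty,\qquad \qid_{\wh B}\wh M<\infty .
\]
This disposes of the remaining parts of \cite[Question~3.9]{GJT} and \cite[Question~4.4]{DFG}. The example is derived from one showing that finiteness of quasi-projective dimension is not a Zariski-local property. On the other hand, we prove descent over excellent henselian rings with perfect residue field.

Section~2 fixes notation and lists the results we quote. Section~3 contains the construction of short resolutions and the discussion of sharpness, and Section~4 its injective consequence. Section~5 is about flat descent.

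\section{Background}

All rings are commutative and Noetherian, and $\Max R$ is the space of maximal ideals of $R$ with the Zariski topology. Complexes are indexed homologically. We write $\sup X$ and $\inf X$ for the extreme degrees in which $X$ is nonzero, and $\hsup X$ and $\hinf X$ for those of $\H(X)$. The full subcategory of the derived category $\D(R)$ given by the complexes with finitely generated total homology is $\Dfb(R)$, and $\thick M$ is the thick subcategory generated by $M$. The \emph{fiber} of $\eta\colon X\to X'$ is the object $Y$ in an exact triangle $Y\to X\xra{\eta}X'\to\Sigma Y$.

\subsection*{Complexity and depth}
Let $(R,\m,\kk)$ be local and $X\in\Dfb(R)$. The \emph{complexity} $\cx_RX$ is the least integer $d\ge0$ such that $\dim_\kk\Ext^i_R(X,\kk)=O(i^{d-1})$. The \emph{injective complexity} $\injcx_RX$ is defined in the same way from $\Ext^i_R(\kk,X)$. They vanish exactly when $\pd_RX$, respectively $\id_RX$, is finite. For $X\not\simeq0$ one then has, respectively,
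\begin{equation}\label{eq:AB}
\pd_RX=\depth R-\depth_RX,\qquad \id_RX=\depth R-\hinf X .
\end{equation}
Over any ring, $\pd_RX$ and $\id_RX$ are the suprema of their values at the maximal ideals. See \cite{CFH} for these facts. We extend $\cx$ and $\injcx$ to nonlocal rings by the same rule.

\subsection*{Quasi-homological dimensions}
Let $M\neq0$ be a finitely generated $R$-module. A bounded \emph{quasi-projective resolution} of $M$ is a bounded complex $P$ of projective modules with $\H_i(P)\cong M^{a_i}$ for integers $a_i\ge0$, not all zero. The infima of $\sup P-\hsup P$ and of $\sup P-\inf P$ over all such $P$ are $\qpd_RM$ and $\qpl_RM$. Using complexes $I$ of injective modules instead, the infimum of $\hinf I-\inf I$ is $\qid_RM$.

If $\qpd_RM$ is finite, then $M$ has a quasi-projective resolution that is perfect. Moreover, $\qpd$ does not increase under flat base change, and $\qid$ does not increase under localization; see \cite[Propositions~3.4 and~3.5]{GJT} and \cite[Proposition~2.6]{Gh}. Over a local ring, $\qpd_RM=\depth R-\depth M$ and $\qid_RM=\depth R$ whenever the left sides are finite; see \cite[Theorem~4.4]{GJT} and \cite[Theorem~3.2]{Gh}.

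\begin{rem}\label{rem:restrict}
Let $R\to S$ be flat, and let $N$ be an $S$-module that is finitely generated over $R$. If $\qpd_SN<\infty$, then $\qpd_RN<\infty$. Indeed, a bounded complex of flat $R$-modules with finitely generated homology is isomorphic in $\D(R)$ to a perfect complex.
\end{rem}

\subsection*{Complete intersection dimensions}
A \emph{quasi-deformation} of a local ring $R$ consists of a flat local map $R\to R'$ and a surjective local map $Q\to R'$ whose kernel is generated by a regular sequence. A finitely generated module $M\ne0$ has finite $\cidim_RM$, respectively finite $\ciid_RM$, if $R'\otimes_RM$ has finite projective, respectively injective, dimension over $Q$ for some quasi-deformation. In that case $\cidim_RM=\depth R-\depth M$ by \cite[Theorem~1.4]{AGP}, respectively $\ciid_RM=\depth R$ by \cite[Proposition~2.11]{SW}. Over a nonlocal ring one takes suprema over $\Max R$.

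\subsection*{Cohomology operators}
Let $Q\to R'$ be as above, with kernel generated by a regular sequence of length $r$. There are morphisms $\chi_1,\dots,\chi_r\colon X\to\Sigma^2X$, natural in $X\in\Dfb(R')$ and compatible with shifts. For $X,N\in\Dfb(R')$ they make $\Ext_{R'}(X,N)$ a graded module over $R'[\chi]=R'[\chi_1,\dots,\chi_r]$, the action being the same through either argument. This module is finitely generated if $\Ext^i_Q(X,N)=0$ for $i\gg0$. See \cite{Gu}, and \cite[Section~5]{AS} for complexes.

\section{Complete intersection dimension and quasi-projective length}

In this section we construct short quasi-projective resolutions. We begin with the lemma that controls the homology of our cones.

\begin{lemma}\label{lem:G}
For each $X\in\Dfb(R)$ there is a submodule $G(X)\subseteq\Ext^2_R(X,X)$ with the following properties.
\begin{enumerate}
\item If $\eta\colon X^m\to\Sigma^2X^m$ is a matrix with entries in $G(X)$, then its fiber $Y$ satisfies
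\[
\H(Y)\cong\H(X)^m\oplus\Sigma\H(X)^m .
\]
\item For every $\m\in\Max R$ and every quasi-deformation $R_\m\to R'\leftarrow Q$, the operators $\chi_j$ on $R'\otimes_RX$ belong to $R'\otimes_RG(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$ with $\H_i(X)\ne0$, place a finite free presentation of $\H_i(X)$ in degrees $i+1$ and $i$, and call this two-term complex $Z^{(i)}$. Lifting generators to cycles gives a chain map $\alpha_i\colon Z^{(i)}\to X$ with $\H_i(\alpha_i)$ bijective. Set
\[
G(X)=\{\eta\in\Ext^2_R(X,X)\mid \eta\alpha_i=0\text{ for all }i\}.
\]

In (1), each $\alpha_i^{\oplus m}$ factors through $Y$. Hence $\H_i(Y)\to\H_i(X)^m$ is a split surjection for all $i$, and the long exact sequence gives the claim.

For (2), write $(-)'=R'\otimes_R-$. Naturality shows that $\chi_j\alpha_i'$ factors through the operator $\chi_j$ on $(Z^{(i)})'$. That operator is zero, since a two-term complex of free modules has no self-extensions of degree two. Now $G(X)$ is the kernel of the map $\Ext^2_R(X,X)\to\bigoplus_i\Ext^2_R(Z^{(i)},X)$, and both this map and its kernel commute with flat base change.
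\end{proof}

To treat the projective and injective settings together, we fix a finitely generated $R$-module $M\neq0$ and work in one of two cases. For $X\in\thick M$ and $\m\in\Max R$ we set:
\begin{itemize}
\item[(P)] if $\cidim_RM<\infty$, then $E_\m(X)=\Ext_R(X,R/\m)$ and $\gamma_\m(X)=\cx_{R_\m}X_\m$;
\item[(I)] if $\ciid_RM<\infty$, then $E_\m(X)=\Ext_R(R/\m,X)$ and $\gamma_\m(X)=\injcx_{R_\m}X_\m$.
\end{itemize}

For each $\m$ fix a quasi-deformation $R_\m\to R'\leftarrow Q$ such that $R'\otimes_RM$ has finite projective, respectively injective, dimension over $Q$. The same then holds for $R'\otimes_RX$. By flatness, $R'\otimes_RE_\m(X)$ is an Ext module over $R'$ between $R'\otimes_RX$ and $R'/\m R'$, so it is finitely generated over $R'[\chi]$. Let $\ell$ be an algebraic closure of the residue field of $R'$. Then
\[
V_\m(X)=\ell\otimes_RE_\m(X)
\]
is a finitely generated graded $\ell[\chi]$-module, and morphisms in $\thick M$ induce $\ell[\chi]$-linear maps. The number $\gamma_\m(X)$ is the order of the pole at $1$ of its Hilbert series; this is its Krull dimension when it is nonzero.

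The next lemma uses generic elements of degree two, in the spirit of \cite[Section~7]{AGP} and \cite{Be}.

\begin{lemma}\label{lem:step}
Let $X\in\thick M$ and let $\mathcal F\subseteq\Max R$ be finite. There are $m\ge1$ and $Y\in\thick M$ such that
\begin{enumerate}
\item $\H(Y)\cong\H(X)^m\oplus\Sigma\H(X)^m$;
\item $\gamma_\m(X)-1\le\gamma_\m(Y)\le\gamma_\m(X)$ for all $\m\in\Max R$;
\item $\gamma_\m(Y)=\gamma_\m(X)-1$ for all $\m\in\mathcal F$ with $\gamma_\m(X)>0$.
\end{enumerate}
If $R/\m$ is infinite for all $\m\in\mathcal F$, one can take $m=1$.
\end{lemma}

\begin{proof}
We take for $Y$ the fiber of an $m\times m$ matrix $\eta$ over $G(X)$, so (1) holds by Lemma~\ref{lem:G}. Let $\eta_\m$ be the induced endomorphism of $V_\m(X)^m$. Then $V_\m(Y)$ is an extension of shifts of $\Ker\eta_\m$ and $\Coker\eta_\m$, and the Hilbert series satisfy
\[
m(1-z^2)\,\mathrm{Hilb}_{V_\m(X)}(z)=\mathrm{Hilb}_{\Coker\eta_\m}(z)-z^2\,\mathrm{Hilb}_{\Ker\eta_\m}(z).
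\]
This gives (2). It also gives (3), provided that $\Ker\eta_\m$ is finite dimensional for $\m\in\mathcal F$. It remains to choose $\eta$ with this property.

Let $\eta_1,\dots,\eta_n$ generate $G(X)$. Fix $\m\in\mathcal F$, and let $\q\ne(\chi)$ be an associated prime of $V=V_\m(X)$. The $\eta_j$ act on the socle of $V_\q$, a finite dimensional vector space over the residue field $\kappa(\q)$. Let
\[
\Delta_{\m,\q}\in\kappa(\q)[\lambda_1,\dots,\lambda_n]
\]
be the determinant of $\sum\lambda_j\eta_j$ on this socle. Some $\chi_i$ lies outside $\q$ and so acts invertibly. By Lemma~\ref{lem:G}(2) it acts as an $\ell$-linear combination of the $\eta_j$. Hence $\Delta_{\m,\q}\neq0$. If $\lambda\in\ell^n$ is not a zero of any $\Delta_{\m,\q}$, then the kernel of $\sum\lambda_j\eta_j$ on $V$ has no associated prime other than $(\chi)$, so it is finite dimensional.

If the residue fields are infinite, choose such a $\lambda$ in $(R/\m)^n$ for each $\m\in\mathcal F$. Lift these simultaneously to $R^n$, and put $\eta=\sum\lambda_j\eta_j$.

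In general, choose $b$ greater than the degrees of the finitely many $\Delta_{\m,\q}$. The one-variable polynomials $\Delta_{\m,\q}(z^b,z^{b^2},\dots,z^{b^n})$ are then nonzero. Choose a prime number $\rho$, invertible modulo each $\m\in\mathcal F$, such that none of them vanishes at a primitive $\rho$th root of unity. Let $\Gamma$ be the companion matrix of $1+z+\dots+z^{\rho-1}$, and put $m=\rho-1$ and $\eta=\sum_j\Gamma^{b^j}\otimes\eta_j$. Diagonalizing $\Gamma$ over $\ell$ turns $\eta_\m$ into the direct sum of the maps $\sum_j\zeta^{b^j}\eta_j$, for $\zeta$ a primitive $\rho$th root of unity. Each of these has finite dimensional kernel.
\end{proof}

\begin{lemma}\label{lem:closed}
For $X\in\thick M$ and $n\ge1$, the set $Z_n(X)=\{\m\in\Max R\mid\gamma_\m(X)\ge n\}$ is closed.
\end{lemma}

\begin{proof}
We show that $\gamma_\n(X)\le\gamma_\m(X)$ for all $\n$ in a neighborhood of a given $\m$. Suppose first that $\gamma_\m(X)=0$; here we use an idea from \cite[Theorem~4.2]{AB}. Since $X_\m$ has finite projective or injective dimension, $\Ext^{2e}_R(X,X)_\m=0$ for some $e\ge1$. This Ext module is finitely generated, so it vanishes at all $\n$ near $\m$. For such $\n$, every product of $e$ cohomology operators annihilates $V_\n(X)$, whence $\gamma_\n(X)=0$.

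If $\gamma_\m(X)=d$, then $d$ applications of Lemma~\ref{lem:step} with $\mathcal F=\{\m\}$ produce $Y$ with $\gamma_\m(Y)=0$ and $\gamma_\n(X)\le\gamma_\n(Y)+d$ for all $\n$. Apply the first case to $Y$.
\end{proof}

In particular $\gamma=\sup_\m\gamma_\m(M)$ is finite. We can now prove the main result of this section. The dimension count in its proof is modeled on the Forster--Swan theorem \cite{Sw}.

\begin{theorem}\label{thm:main}
In each of the cases {\rm(P)} and {\rm(I)} there are integers $c\ge0$ and $m\ge1$ and a complex $X\in\Dfb(R)$ such that
\begin{enumerate}
\item $\H_i(X)\cong M^{m\binom ci}$ for all $i$;
\item $\gamma_\m(X)=0$ for all $\m\in\Max R$;
\item $\gamma\le c\le\gamma+\dim\Max R$.
\end{enumerate}
If $R/\m$ is infinite for all $\m\in\Max R$, one can take $m=1$.
\end{theorem}

\begin{proof}
Any complex obtained from $M$ by $c$ applications of Lemma~\ref{lem:step} satisfies (1). If it satisfies (2), then $c\ge\gamma$ by Lemma~\ref{lem:step}(2). So we only need to make $Z_1$ empty in few enough steps.

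No step enlarges $Z_1$, and any given point can be removed from it in finitely many steps. Since $Z_1$ is always closed and $\Max R$ is a Noetherian space, it can be made empty. This finishes the proof when $\dim\Max R=\infty$.

Assume $\dim\Max R<\infty$. When $Z_1(X)\neq\varnothing$ set
\[
\nu(X)=\max\{n+\dim Z_n(X)\mid n\ge1,\ Z_n(X)\ne\varnothing\},
\]
and set $\nu(X)=0$ otherwise. As $\nu(M)\le\gamma+\dim\Max R$, it suffices to lower a positive $\nu(X)$ in one step. Consider the finitely many pairs $(n,W)$ where $W$ is an irreducible component of $Z_n(X)$ and $n+\dim W=\nu(X)$. By maximality $W\not\subseteq Z_{n+1}(X)$, so $W$ contains a point $\m$ with $\gamma_\m(X)=n$. Let $\mathcal F$ consist of one such point for each pair, and take $Y$ from Lemma~\ref{lem:step}. Then $Z_n(Y)$ is a closed subset of $Z_n(X)$, and it does not contain $W$ for any of these pairs $(n,W)$. Thus $\nu(Y)<\nu(X)$.
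\end{proof}

\begin{cor}\label{cor:proj}
Let $M\ne0$ be a finitely generated $R$-module with $g=\cidim_RM<\infty$. There are integers $m\ge1$ and $0\le c\le\cx_RM+\dim\Max R$ and a perfect complex
\[
P=(0\to P_{g+c}\to\cdots\to P_0\to0)\quad\text{with}\quad\H_i(P)\cong M^{m\binom ci}\ \text{ for all }i .
\]
One can take $m=1$ if all $R/\m$ are infinite, and $c=\cx_RM$ if $R$ is semilocal. In particular
\[
\qpd_RM=\cidim_RM\quad\text{and}\quad\qpl_RM\le\cidim_RM+\cx_RM+\dim\Max R .
\]
\end{cor}

\begin{proof}
Take $X$ from Theorem~\ref{thm:main} in case (P), and let $\m\in\Supp M$ be maximal. The complex $X_\m$ is built by truncation triangles from copies of $\Sigma^iM_\m$ with $0\le i\le c$. Only its top homology contributes to the lowest nonzero $\Ext_R(R/\m,X)$, so $\depth X_\m=\depth M_\m-c$. By \eqref{eq:AB}, $\pd_{R_\m}X_\m=\cidim_{R_\m}M_\m+c$. Hence $\pd_RX=g+c$, and a projective resolution of $X$ gives $P$. This shows $\qpd_RM\le g$. Conversely, $\qpd_RM\ge\qpd_{R_\m}M_\m=\cidim_{R_\m}M_\m$ for each such $\m$.
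\end{proof}

\begin{rem}
The local bound is optimal. Let $(R,\m,\kk)$ be a complete intersection of codimension $c$, so that $\cx_R\kk=c$ and $\cidim_R\kk=\depth R$. By \cite[Theorem~11.3]{ABIM}, the Loewy lengths of the homology modules of a nonexact perfect complex add up to at least $c+1$. A bounded quasi-projective resolution of $\kk$ therefore has amplitude at least $c$, and $\qpl_R\kk=\cidim_R\kk+\cx_R\kk$.

The term $\dim\Max R$ cannot be omitted. Let $A$ be a Dedekind domain with an invertible module $L$ of infinite order, and take $R=A\ltimes L$ and $M=A$. Then $\cidim_RM=0$ and $\cx_RM=1$, and $L^{\otimes2}$ is a second syzygy of $M$. A quasi-projective resolution of length at most one would, by Schanuel's lemma, make $A^b$ and $(L^{\otimes2})^a$ isomorphic up to projective $R$-summands, for some $a>0$. The functor $N\mapsto(0:_NL)/LN$ kills projectives and fixes $A$-modules, so $A^b\cong(L^{\otimes2})^a$. Taking determinants gives a contradiction.
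\end{rem}

Equality need not hold in the local bound, contrary to what is suggested in \cite[Introduction]{Mat}.

\begin{example}
Let $R=\kk[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$ for a field $\kk$. We construct a module $M$ with $\cidim_RM=0$, $\cx_RM=3$ and $\qpl_RM\le2$. We work in the stable category of $R$, that is, in $\Dfb(R)$ modulo perfect complexes. For a Laurent polynomial $f=\sum f_iz^i$ with nonnegative integer coefficients, write $fN=\bigoplus_i(\Sigma^iN)^{f_i}$.

Over $\kk[x_i]/(x_i^2)$ a nonzero map $\kk\to\Sigma^d\kk$ has perfect fiber. Tensor three such fibers over $\kk$, with $d=12,15,18$. The result is a perfect $R$-complex with a four-step filtration. Cutting the filtration in the middle gives an object $L$ and stable triangles
\[
\kk\to(z^{12}+z^{15}+z^{18})\kk\to L\to,\qquad
z^{-6}L\to(z^{21}+z^{24}+z^{27})\kk\to z^{39}\kk\to,
\]
where we have shifted the second by $-6$. Let $M$ be a module representing $(z^{-6}+z^{-4})L\oplus f\kk$, with
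\[
f=(1+z^2)(1+z^5+z^{28}+z^{33})+z^{10}+z^{13}+z^{16}+z^{19}+z^{22}+z^{25}.
\]
To the two triangles above add the trivial triangles
\begin{align*}
&N\to N\to0\to&&\text{for }N=z^{-4}L\oplus(z^2+z^7+z^{30}+z^{35})\kk,\\
&0\to N\to N\to&&\text{for }N=z^{-2}L\oplus(z^4+z^9+z^{32}+z^{37})\kk,\\
&N\to0\to zN\to&&\text{for }N=(z^5+z^{10}+z^{13}+z^{16}+z^{19}+z^{22}+z^{25}+z^{28}+z^{33})\kk .
\end{align*}
The sum is a stable triangle $M\to\Sigma^2M\to\Sigma^4M\to$.

Since $R$ is self-injective, stable maps $X\to\Sigma^nM$ lift to $\D(R)$ when $n>\hsup X$. Lift the first map, and let $X$ be the fiber of the lift. The stable isomorphism $X\cong\Sigma^3M$ lifts as well. Its fiber is perfect, with homology $M$ in degrees $0,1,2$ and no other homology, so it has projective dimension $2$ by \eqref{eq:AB}. Finally, $\cx_RM=3$ because $\kk$ is a stable summand of $M$.
\end{example}

\section{Complete intersection injective dimension and quasi-injective dimension}

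In this section we read off the injective counterpart of Corollary~\ref{cor:proj}. No duality is involved, so $R$ is an arbitrary commutative Noetherian ring.

\begin{theorem}\label{thm:inj}
Let $M\neq0$ be a finitely generated $R$-module with $g=\ciid_RM<\infty$. There are integers $m\ge1$ and $0\le c\le\injcx_RM+\dim\Max R$ and a complex of injective modules
\[
I=(0\to I_c\to\cdots\to I_{-g}\to0)\quad\text{with}\quad\H_i(I)\cong M^{m\binom ci}\ \text{ for all }i .
\]
One can take $m=1$ if all $R/\m$ are infinite. In particular $\qid_RM=\ciid_RM$.
\end{theorem}

\begin{proof}
Take $X$ from Theorem~\ref{thm:main} in case (I). For a maximal ideal $\m\in\Supp M$ one has $\hinf X_\m=0$, so \eqref{eq:AB} gives $\id_{R_\m}X_\m=\depth R_\m=\ciid_{R_\m}M_\m$. Thus $\id_RX=g$, and an injective resolution of $X$ gives $I$. This shows $\qid_RM\le g$. Conversely, $\qid_RM\ge\qid_{R_\m}M_\m=\depth R_\m$ for each such $\m$.
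\end{proof}

When the upper complete intersection injective dimension $\ciuid_RM$ of \cite{SW} is finite, it equals $\ciid_RM$ by \cite[Proposition~2.11]{SW}. Theorem~\ref{thm:inj} therefore answers the first part of \cite[Question~4.4]{DFG} affirmatively.

\section{Flat descent}

In this section we show that flat descent fails, and then identify a class of rings where it holds. We first construct an algebra over a base with two closed points. Near one point every quasi-projective resolution of our module is forced to be, on average, longer than a Koszul complex in the direction of a variable $x$. Near the other it is forced to be short. The two requirements clash at the generic point.

Let $\kk$ be any field, and let $A$ be the localization of $\kk[u]$ at the complement of $(u)\cup(1-u)$. This is a principal ideal domain with two maximal ideals, generated by $p=u$ and $q=1-u$. Let $\mathbb K$ be its field of fractions, and set
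\[
\Lambda=A[x]/(x^3),\qquad S=\Lambda[s,t],\qquad S'=\Lambda[s,t^2]\subseteq S .
\]
Let $U$ be the $S'$-module that is free over $\Lambda$ on $e_0,e_1,e_2$, with
\[
t^2e_0=px^2e_1,\qquad se_1=pxe_2,\qquad se_0=se_2=t^2e_1=t^2e_2=0 .
\]
The actions of $s$ and $t^2$ commute because $x^3=0$. Let $J\subseteq\Lambda^2$ be the submodule generated by $(x,0)$ and $(q,x)$. Define
\[
W'=U\oplus (S')^2/sJS',\qquad W=S\otimes_{S'}W',\qquad R=S\ltimes W^8 .
\]
The module $W$ has five evident generators. We view $A$ as the $R$-module $R/I$, where $I=(x,s,t)S\oplus W^8$.

\begin{lemma}\label{lem:L}
The ring $R$ is flat and of finite type over $A$. Moreover, the following hold.
\begin{enumerate}
\item The module $J$ is free over $A$, and
\[
J/qJ\cong(\Lambda/(q,x^2))^2,\qquad J[1/q]\cong(\Lambda\oplus\Lambda/(x))[1/q].
\]
\item The Koszul complex $K=\Kos(s,t^2;U)$ consists of free $\Lambda$-modules in degrees $0,1,2$ and satisfies $\partial K\subseteq xK$. It has as a direct summand the complex
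\[
C=(0\to\Lambda\xra{px^2}\Lambda\xra{px}\Lambda\to0).
\]
\item In $\D(\Lambda)$ one has $\Lambda\lotimes_SW\simeq\Lambda\lotimes_{S'}W'\simeq L$, where $L=K\oplus\Lambda^2\oplus\Sigma J$. The map $\Lambda^5\to L$ induced by the generators of $W$ is the inclusion of $L_0=K_0\oplus\Lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\Lambda^2/J$ is free of rank two over $A$. This implies that $W'$, and hence $R$, is flat over $A$. It also shows that $J/qJ$ is the image of $J$ in $(\Lambda/(q))^2$, which is generated by $(x,0)$ and $(0,x)$. After inverting $q$, the module $J$ is the direct sum of the submodules generated by $(q,x)$ and $(0,x^2)$. This proves (1).

For (2), let $\alpha,\beta$ be the Koszul variables for $s,t^2$. The elements $e_0\alpha\beta$, $e_1\alpha$, $e_2$ span a copy of $C$, and the other basis elements span a subcomplex.

For (3), use that $S$ is free over $S'$, and apply $\Lambda\lotimes_{S'}-$ to the exact sequence
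\[
0\to S'\otimes_\Lambda J\xra{\ s\ }(S')^2\to(S')^2/sJS'\to0 .
\]
The first map becomes zero.
\end{proof}

For $Z\in\Dfb(A)$ and $\pi\in\{p,q\}$ set
\[
h(Z)=\dim_{\mathbb K}\H(\mathbb K\otimes_AZ),\qquad h_\pi(Z)=\dim_\kk\H(A/(\pi)\lotimes_AZ),\qquad j_\pi(Z)=h_\pi(Z)-h(Z).
\]
The functions $h$ and $h_\pi$ are subadditive on exact triangles. Since $Z\simeq\H(Z)$, one has $j_\pi(Z)\ge0$, with equality exactly when $\H(Z)$ has no $\pi$-torsion.

\begin{proposition}\label{prop:local}
For $\pi\in\{p,q\}$, the module $A_{(\pi)}$ has finite quasi-projective dimension over $R_{(\pi)}=A_{(\pi)}\otimes_AR$.
\end{proposition}

\begin{proof}
We localize everything at $(\pi)$ without changing notation. Put
\[
T=(\Lambda\xra{x}\Lambda)\ \text{ if }\pi=q,\qquad
T=(\Lambda\xra{x}\Lambda\xra{x^2}\Lambda\xra{x}\Lambda)\ \text{ if }\pi=p,
\]
with the last term in degree $0$. In both cases $x$ is null-homotopic on $T$, by the homotopy that is the identity from $T_{2i}$ to $T_{2i+1}$ and zero elsewhere. Let $\boldsymbol w$ be the forty generators of $W^8$, and set
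\[
N=\Kos(s,t,\boldsymbol w;R),\qquad P=T\otimes_\Lambda N .
\]
Then $P$ is perfect over $R$, the ideal $I$ annihilates $\H(P)$, and $\H_0(P)=A$. So it suffices to show that $\H(P)$ is torsion-free over $A$.

Grade $R$ by giving $S$ weight $0$ and $W^8$ weight $1$, and let $F=A^{40}$. The part of $N$ of weight $0$ is quasi-isomorphic to $\Lambda$, and $\H(T)$ is free over $A$. By Lemma~\ref{lem:L}(3), the part of weight $i\ge1$ is isomorphic in $\D(\Lambda)$ to a shift of the cone of
\[
\varphi_i\colon\ \textstyle\bigwedge^iF\otimes_A\Lambda\longrightarrow\bigwedge^{i-1}F\otimes_A(F\otimes_A\Lambda)\longrightarrow\bigwedge^{i-1}F\otimes_AL^8 .
\]
The first map is comultiplication, which is split injective over $A$. The second identifies $F\otimes_A\Lambda$ with $L_0^8$.

Let $\pi=q$. Then $p$ is a unit, and replacing $e_1,e_2$ by $pe_1,p^2e_2$ removes it from the definition of $U$. This changes $\boldsymbol w$ by units, which does not affect $N$. The cone of $\varphi_i$ is then a direct sum of shifts of $J$ and of a complex extended from $\kk[x]/(x^3)$ along $\kk\to A$. The tensor product of the latter with $T$ is also extended from $\kk$, so it has free homology. Lemma~\ref{lem:L}(1) gives $h(T\otimes_\Lambda J)=4=h_q(T\otimes_\Lambda J)$, so $T\otimes_\Lambda J$ has free homology too.

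Let $\pi=p$. Then $J\cong\Lambda\oplus\Lambda/(x)$, so $\H(T\otimes_\Lambda J)$ is free. Filtering $T\otimes_\Lambda K$ by the degree in $K$ gives a spectral sequence with three columns and $E^1=\H(T)\otimes_\Lambda K$. The module $\H(T)$ is $A$ in degrees $0$ and $3$ and is zero elsewhere. Thus $d^1=0$ because $\partial K\subseteq xK$, and $d^2=0$ for degree reasons. It follows that $\H(T)\otimes_\Lambda L_0\to\H(T\otimes_\Lambda L)$ is injective with free cokernel. The same is then true of $\H(T\otimes_\Lambda\varphi_i)$, so the cone of $T\otimes_\Lambda\varphi_i$ has free homology.
\end{proof}

\begin{proposition}\label{prop:global}
One has $\qpd_RA=\infty$.
\end{proposition}

\begin{proof}
Suppose that $P$ is a perfect quasi-projective resolution of $A$ over $R$. Since $s$ annihilates $\H(P)$, the homology of $\Kos(s;P)$ is an extension of $\Sigma\H(P)$ by $\H(P)$. It is therefore free over $A$ and annihilated by $t^2$. Repeating the argument shows that $P^+=\Kos(s,t^2;P)$ has nonzero homology that is finite free over $A$. In particular $j_p(P^+)=j_q(P^+)=0$ and $h(P^+)>0$.

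Set $\bar P=S\otimes_RP$ and $Y=\bar P/(s,t^2)\bar P$. Then $\bar P$ is perfect over $S'$, and $Y=\Lambda\otimes_{S'}\bar P$ is perfect over $\Lambda$. There is an exact sequence
\[
0\to(\bar P\otimes_{S'}W')^8\to P\to\bar P\to0 .
\]
Applying $\Kos(s,t^2;-)$ and Lemma~\ref{lem:L}(3) gives an exact triangle in $\Dfb(A)$:
\begin{equation}\label{eq:tri}
(Y\otimes_\Lambda L)^8\to P^+\to Y\to .
\end{equation}
For $i=1,2,3$ put $h_i=h(Y\otimes_\Lambda\Lambda/(x^i))$, so that $h_3=h(Y)$. From \eqref{eq:tri} we get
\[
8h_\pi(Y\otimes_\Lambda L)\le h_\pi(P^+)+h_\pi(Y)=h(P^+)+h_\pi(Y)\le 8h(Y\otimes_\Lambda L)+h(Y)+h_\pi(Y).
\]
That is, $8j_\pi(Y\otimes_\Lambda L)\le2h_3+j_\pi(Y)$. Since $\Lambda$ is a summand of $L$, we have $j_\pi(Y)\le j_\pi(Y\otimes_\Lambda L)$, and so
\begin{equation}\label{eq:jump}
j_\pi(Y\otimes_\Lambda L)\le\tfrac27h_3\qquad\text{for }\pi=p,q .
\end{equation}
The same bound holds with $L$ replaced by any of its direct summands.

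First take $\pi=p$ and the summand $C$. Modulo $p$ its differential vanishes, so $h_p(Y\otimes_\Lambda C)=3h_p(Y)\ge3h_3$. Over $\mathbb K$ its homology is $\Lambda/(x)$ in degree $0$ and $\Lambda/(x^2)$ in degree $2$, so $h(Y\otimes_\Lambda C)\le h_1+h_2$. By \eqref{eq:jump},
\begin{equation}\label{eq:p}
3h_3\le h_1+h_2+\tfrac27h_3 .
\end{equation}

Next take $\pi=q$ and the summand $\Sigma J$. By Lemma~\ref{lem:L}(1),
\[
h_q(Y\otimes_\Lambda J)=2h_q(Y\otimes_\Lambda\Lambda/(x^2))\ge2h_2,\qquad h(Y\otimes_\Lambda J)=h_1+h_3 .
\]
By \eqref{eq:jump},
\begin{equation}\label{eq:q}
2h_2\le h_1+h_3+\tfrac27h_3 .
\end{equation}

Finally, replace $\mathbb K\otimes_AY$ by a minimal free complex over $\mathbb K[x]/(x^3)$. Its total rank is $h_1$, and its differential is $x\delta+x^2\delta'$ for matrices $\delta,\delta'$ over $\mathbb K$. Since $x^2\ne0$ we have $\delta^2=0$, so $2\rank\delta\le h_1$. Therefore $h_2=2h_1-2\rank\delta\ge h_1$.

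Now \eqref{eq:q} gives $h_2\le\frac97h_3$, and then \eqref{eq:p} gives $3h_3\le\frac{20}7h_3$. Hence $h_3=0$, and $\mathbb K\otimes_AY$ is contractible. By \eqref{eq:tri}, $h(P^+)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $\kk$ be a field.
\begin{enumerate}
\item There are a ring $R$, essentially of finite type over $\kk$, and a cyclic $R$-module $M$ such that $\qpd_{R_\m}M_\m<\infty$ for all $\m\in\Max R$, but $\qpd_RM=\infty$.
\item There are a local ring $B$, essentially of finite type over $\kk$ with residue field $\kk$, and a quotient $M$ of $B$ that is a discrete valuation ring, such that
\[
\qpd_BM=\infty\quad\text{and}\quad\qpd_{\wh B}\wh M<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{prop:local} and~\ref{prop:global}, with $M=A$.

For (2) we use Weil restriction. Put $v=pq$ and $A_0=\kk[v]_{(v)}$. Then $A=A_0[u]/(u^2-u+v)$ is an \'etale Galois extension of $A_0$ of degree two, whose involution $\sigma$ exchanges $p$ and $q$. Let $R^\sigma$ be $R$ with its $A$-algebra structure twisted by $\sigma$, and set $\widetilde R=R\otimes_AR^\sigma$. Exchanging the factors is a $\sigma$-semilinear involution of $\widetilde R$; let $R_0$ be its ring of invariants. By Galois descent, $A\otimes_{A_0}R_0\cong\widetilde R$, the algebra $R_0$ is of finite type over $A_0$, and the augmentation $\widetilde R\to A$ descends to a surjection $R_0\to A_0$. Let $B$ be the localization of $R_0$ at the preimage of $(v)$, and let $M=A_0$.

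The ring $\widetilde B=A\otimes_{A_0}B$ is flat over $B$, and $\widetilde B\otimes_BM=A$. It is a localization of $\widetilde R$, so it is flat over $R$, and the resulting $R$-module structure on $A$ is that of $R/I$. If $\qpd_BM$ were finite, then so would be $\qpd_{\widetilde B}A$, and hence $\qpd_RA$ by Remark~\ref{rem:restrict}. This contradicts Proposition~\ref{prop:global}.

The closed fiber of $B\to\widetilde B$ is $A/(v)=\kk\times\kk$. Let $B'$ be the localization of $\widetilde B$ at the maximal ideal containing $p$. Then $B\to B'$ is local and \'etale with trivial residue field extension, so $B$ and $B'$ have the same completion. Moreover $B'\otimes_BM=A_{(p)}$, and $B'$ is a localization of
\[
R_{(p)}\otimes_{A_{(p)}}R_{(q)},
\]
where $A_{(p)}$ acts on the second factor through $\sigma$. Tensor the two resolutions from Proposition~\ref{prop:local} over $A_{(p)}$. Their terms and their homology modules are flat over $A_{(p)}$. By the K\"unneth formula the product is a perfect quasi-projective resolution of $A_{(p)}$ over the displayed ring. Flat base change to $B'$ and then to $\wh B$ finishes the proof.
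\end{proof}

\begin{cor}
For $B$ and $M$ as in Theorem~\ref{thm:counter}(2), one has $\qid_BM=\infty$ and $\qid_{\wh B}\wh M<\infty$.
\end{cor}

\begin{proof}
The ring $B$ has a dualizing complex $D$. As $M$ is a Gorenstein quotient of $B$, we may shift $D$ so that $\RHom_B(M,D)\simeq M$. If $X\in\Dfb(B)$ has $\H_i(X)\cong M^{a_i}$ for all $i$, then the hyper-Ext spectral sequence collapses and gives $\H_{-i}(\RHom_B(X,D))\cong M^{a_i}$. The duality $\RHom_B(-,D)$ exchanges finite projective and finite injective dimension. Thus $\qid_BM$ is finite if and only if $\qpd_BM$ is. The same argument applies over $\wh B$.
\end{proof}

The ring $B$ is excellent, and its residue field can be taken perfect. The last result shows that for such rings descent can only fail when the ring is not henselian.

\begin{theorem}\label{thm:hensel}
Let $(R,\m,\kk)$ be an excellent henselian local ring with $\kk$ perfect, let $R\to S$ be a flat local homomorphism, and let $M\ne0$ be a finitely generated $R$-module. If $\qpd_S(S\otimes_RM)<\infty$, then $\qpd_RM<\infty$.
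\end{theorem}

\begin{proof}
Localizing $S$ at a minimal prime of $\m S$ and completing, we may assume that $S$ is complete and $S/\m S$ is Artinian. Let $\ell$ be the residue field of $S$. There is a complete local flat $R$-algebra $S_1$ with $S_1/\m S_1=\ell$, and it is formally smooth because $\ell$ is separable over $\kk$; see \cite[$0_{\mathrm{III}}$~10.3.1 and $0_{\mathrm{IV}}$~19.7.1]{EGA}. So there is a local $R$-algebra map $S_1\to S$ inducing the identity on $\ell$. It is finite by completeness, and free because $\Tor_1^{S_1}(\ell,S)=\Tor_1^R(\kk,S)=0$. By Remark~\ref{rem:restrict} we may replace $S$ by $S_1$. A formally smooth local map with excellent source is regular \cite{An}, so $S$ is now a filtered colimit of smooth $R$-algebras \cite{Po}.

Let $P$ be a perfect $S$-complex with $\H_i(P)\cong(S\otimes_RM)^{a_i}$, nonzero only for $0\le i\le d$. Let $F$ be a resolution of $M$ by finite free $R$-modules. Building $P$ from its homology by mapping cones, we find a complex $X\simeq P$ with underlying graded module
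\[
\textstyle\bigoplus_{i=0}^d\Sigma^i(S\otimes_RF)^{a_i}.
\]
Its differential $\partial$ is block triangular: the diagonal blocks come from $F$, and the other blocks raise the index $i$. Fix $n>\max\{d,\sup P\}+1$. Then $\Coker\partial_n$ is free, so $\partial_n\theta\partial_n=\partial_n$ for some matrix $\theta$.

Matrices $\partial_1,\dots,\partial_n,\theta$ of this block shape, satisfying $\partial^2=0$ and $\partial_n\theta\partial_n=\partial_n$, are a solution of finitely many polynomial equations over $R$. A solution thus exists in a smooth $R$-algebra that maps to $S$. The closed fiber of that algebra is nonempty. As $R$ is henselian, a solution exists in a finite \'etale local $R$-algebra $R_1$.

We obtain a complex $X'$ of finite free $R_1$-modules in degrees $0,\dots,n$. It has a filtration whose quotients are the parts of the complexes $\Sigma^i(R_1\otimes_RF)^{a_i}$ in degrees at most $n$. The $i$th quotient has homology only in degrees $i$ and $n$, and $n-1>d$. Descending induction on the filtration therefore gives $\H_i(X')\cong(R_1\otimes_RM)^{a_i}$ for all $i<n$. The existence of $\theta$ makes $\Coker\partial_n$ projective. Since $R_1$ is finite free over $R$, the complex
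\[
0\to\Coker\partial_n\to X'_{n-2}\to\cdots\to X'_0\to0
\]
is a bounded quasi-projective resolution of $M$ over $R$.
\end{proof}

\begin{rem}
If $M$ has finite length and $\kk$ is perfect, flat descent holds over every local ring $R$: apply Theorem~\ref{thm:hensel} to $\wh R\to\wh S$, and then Remark~\ref{rem:restrict} to $R\to\wh R$. Over a perfect field, the module in Theorem~\ref{thm:counter}(2) thus has the least possible dimension.
\end{rem}

Our argument uses the separability of residue field extensions, and we do not know the answer to the following.

\begin{question}
Does Theorem~\ref{thm:hensel} hold when $\kk$ is not perfect?
\end{question}

\end{document}
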